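\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dom}{dom}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fe}{\mathfrak e}
\newcommand{\ft}{\mathfrak t}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\p}{\partial}
\newcommand{\ov}{\overline}
\newcommand{\pO}{{\partial\Omega}}
\newcommand{\lto}{\rightsquigarrow}

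\title[Two-term spectral asymptotics for thin plates]{Two-term spectral asymptotics for Reissner-Mindlin and elastic plates on Lipschitz domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the first-order term, with respect to the thickness $t$, of the eigenvalues and of the solution operator of a free or clamped plate whose cross-section is an arbitrary bounded Lipschitz domain in $\R^N$, $N\ge2$. This is done both for the Reissner-Mindlin system and for the full system of linear elasticity. In particular, both converge to the biharmonic operator in norm resolvent sense with rate $t$. As a consequence, on every Lipschitz domain the free Reissner-Mindlin plate reproduces the elastic spectrum up to $o(t)$ if and only if the shear correction factor equals $\frac13\big(\pi^5/(186\,\zeta(5))\big)^2\approx0.839$, while the clamped one never does, unless the Poisson ratio vanishes. For simply supported Reissner-Mindlin plates we prove the expansion on smooth domains, and we show that on Lipschitz domains no power of $t$ is a rate of convergence.
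\end{abstract}

\maketitle

\section{Introduction}

The bending vibrations of a plate $\Omega\times(-t/2,t/2)$ of small thickness $t$ are governed by the system of linear elasticity, which is usually replaced by a model posed on the cross-section $\Omega$. The Kirchhoff-Love (KL) model leads to the eigenvalue problem
\begin{equation}\label{kl}
D\Delta^2u=\la u\quad\text{in }\Omega,
\end{equation}
while the Reissner-Mindlin (RM) model leads to
\begin{equation}\label{rm}
\begin{cases}
-\Div\A\eps(\beta)-\frac{k\mu}{t^2}(\nabla w-\beta)=\la\frac{t^2}{12}\beta,&\text{in }\Omega,\\
-\frac{k\mu}{t^2}\Div(\nabla w-\beta)=\la w,&\text{in }\Omega.
\end{cases}
\end{equation}
Here $u$ and $w$ are deflections, $\beta$ is the rotation of the fibres, $D$, $\mu$, $\A$ describe the material (see Section \ref{Sec:models}), and $k>0$ is the shear correction factor. After rescaling, the three spectra have the same limit as $t\to0^+$. The use of the models therefore rests on the next term: one would like to know how large the error of the KL model is, and whether the RM model corrects it.

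For smooth planar cross-sections these questions have been answered by boundary layer expansions. We refer to \cite{FD,GKN} for the formal theory, to Arnold and Falk \cite{AF90,AF96} for the RM system, and to \cite{ZN,DGR,DDFR} for elasticity. Dauge and Yosibash \cite{DY} compared the two expansions of the eigenvalues and found that their second terms differ. These constructions use normal coordinates near $\pO$ and many derivatives of the KL solution, and neither is available on a rough domain. Error bounds for plates with re-entrant corners can be found in \cite{BSS}, and the paradoxes of simply supported polygonal plates \cite{BP} show that the regularity of the edge does matter.

Recently, Buoso and Ferraresso \cite{BF} proved that \eqref{rm} converges to \eqref{kl} in norm resolvent sense on every Lipschitz domain, in every dimension and for all the usual boundary conditions. Their compactness argument gives no rate. As they point out, rates were known only in special cases, essentially for clamped plates on convex or $C^2$ planar domains (see \cite{DHLRS}).

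In this paper we obtain the rate and the first-order term on \emph{every} bounded Lipschitz domain of $\R^N$, both for \eqref{rm} and for elasticity (Theorems \ref{thm:RM} and \ref{thm:el}). To fix ideas, let $\la$ be a simple eigenvalue of \eqref{kl} with $L^2$-normalised eigenfunction $u$. We show that $\nabla^2u$ has a trace in $L^2(\pO)$ and that, for a free plate,
\begin{equation}\label{intro:free}
\begin{split}
\la^{\rm RM}(t)&=\la-t\,\frac{\mu}{6\sqrt{3k}}\int_\pO|(\nabla^2u\,\nu)_\tau|^2\,dS+o(t),\\
\la^{\rm el}(t)&=\la-t\,\frac{31\,\zeta(5)\mu}{\pi^5}\int_\pO|(\nabla^2u\,\nu)_\tau|^2\,dS+o(t),
\end{split}
\end{equation}
where $\nu$ is the outer normal and $\tau$ denotes the tangential part. For a clamped plate we have instead
\begin{equation}\label{intro:cl}
\la^{\rm RM}(t)=\la+o(t),\qquad\la^{\rm el}(t)=\la+t\,c_{\rm cl}\int_\pO(\Delta u)^2\,dS+o(t),
\end{equation}
where $c_{\rm cl}$ depends only on the material and is positive unless the Poisson ratio is zero. These formulae follow from an expansion in operator norm, which also covers multiple eigenvalues, and the resolvents converge with rate $t$.

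We then prove that there is no Lipschitz domain on which the boundary integrals above vanish for all eigenfunctions. This settles the comparison of the models at first order (Theorem \ref{thm:compare}). For free plates there is exactly one factor $k$, independent of the shape, the dimension and the material, for which the RM model is correct up to $o(t)$. For clamped plates the RM model has the same first-order error as the KL model, whatever $k$ is.

Simply supported plates behave differently. We prove the RM expansion for them on smooth domains in any dimension, and we show that on Lipschitz domains the convergence may be slower than any power of $t$ (Theorem \ref{thm:corner}).

The constants in \eqref{intro:free} and \eqref{intro:cl} come from the classical boundary layers of the smooth theory, and we claim no novelty for them. What is new, to our knowledge, is the validity of the expansions without any smoothness, together with the rate $t$ in this generality. On a Lipschitz domain the shear force $\nabla\Delta u$ need not be square integrable and $\nu$ is merely measurable, so we replace matched expansions by a variational argument with three ingredients. The first is a boundary regularity result for the KL plate, which combines domain variations in the spirit of Savar\'e \cite{Sav} with an estimate of Dahlberg, Kenig and Verchota \cite{DKV}. Nontangential estimates for free plates go back to Verchota \cite{V05}, and estimates of this type were used to obtain rates in homogenisation in \cite{KLS}. The second is a version for Lipschitz boundaries of two-scale convergence in a boundary layer (cf.\ \cite{AC}). The third is an exact splitting of the elastic energy into a series of RM energies and one non-negative term.

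The paper is organised as follows. Section \ref{Sec:prelim} contains the tools for Lipschitz boundary layers, and Section \ref{Sec:models} the three models. In Section \ref{Sec:reg} we study the boundary regularity of the KL plate. The expansions are proved in Section \ref{Sec:RM} for the RM system and in Section \ref{Sec:el} for elasticity. In Section \ref{Sec:sharp} we compare the models and discuss sharpness.

\section{Preliminaries and notation}\label{Sec:prelim}

Throughout, $\Omega\subset\R^N$, $N\ge2$, is a bounded connected Lipschitz domain, $d(x)=\operatorname{dist}(x,\pO)$ and $\Omega_r=\{x\in\Omega:d(x)<r\}$. Functions are real valued. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the product and the norm of $L^2(\Omega)$, $\|\cdot\|_S$ for the norm of $L^2(S)$, and $\|\cdot\|_{-1}$ for the norm of the dual of $H^1(\Omega)$. We set $q_\tau=q-(q\cdot\nu)\nu$ and $q\odot q'=\frac12(q\otimes q'+q'\otimes q)$. The parameter $t>0$ is always small, and constants $C$ do not depend on it. We fix a smooth function $\theta$ with $0\le\theta\le1$, $\theta=1$ on $[0,1]$ and $\theta=0$ on $[2,\infty)$, and we set $\theta_t=\theta(d/t)$.

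A \emph{chart} is a cylinder in which, after a rigid motion, $\Omega=\{x_N>\varphi(x')\}$ with $\varphi$ Lipschitz. There $d$ is locally comparable to $x_N-\varphi(x')$. Integration along vertical segments gives, for $\psi\in H^1(\Omega)$ and small $r$,
\begin{equation}\label{strip}
\|\psi\|^2_\pO\le C\big(r^{-1}\|\psi\|^2_{\Omega_r}+r\|\nabla\psi\|^2_{\Omega_r}\big),\qquad
\|\psi\|^2_{\Omega_r}\le C\big(r\|\psi\|^2_\pO+r^2\|\nabla\psi\|^2_{\Omega_{Cr}}\big).
\end{equation}

\begin{lemma}\label{lem:avg}
Let $\Psi$ be continuous on $\ov\Omega\times[0,\infty)\times\mathbb S^{N-1}$ and vanish when the second variable is large. Then
\[
\lim_{t\to0^+}\frac1t\int_\Omega\Psi\Big(x,\frac dt,\nabla d\Big)dx=\int_\pO\int_0^\infty\Psi(y,s,-\nu(y))\,ds\,dS(y).
\]
\end{lemma}
\begin{proof}
By a partition of unity we may work in a chart. Write $x=y+tre_N$ with $y=(x',\varphi(x'))$, so that $t^{-1}dx=dx'dr$ and $r$ ranges over a bounded interval. If $\varphi$ is differentiable at $x'$, then $(\Omega-y)/t$ converges to a half-space. Hence $d(x)/t\to r|\nu_N(y)|$, and the rescaled nearest boundary points of $x$ converge to the orthogonal projection of $re_N$ on the limiting hyperplane. Wherever $\nabla d(x)$ exists, it is the unit vector pointing from the nearest boundary point to $x$. Thus, along any sequence $t\to0^+$, we have $\nabla d(x)\to-\nu(y)$ for almost all $(x',r)$. We conclude by dominated convergence and the substitution $s=r|\nu_N|$, since $dS=dx'/|\nu_N|$.
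\end{proof}

\begin{definition}
A family $F_t\in L^2(\Omega)$ is \emph{bounded in the layer} if $\|F_t\|^2_{\Omega_{Lt}}=O(t)$ for every $L>0$. For such a family we write $F_t\lto\hat F$ if $\hat F\in L^2(\pO\times(0,L))$ for every $L$ and
\[
\frac1t\int_\Omega F_t\,\Psi\Big(x,\frac dt\Big)dx\to\int_\pO\int_0^\infty\hat F\,\Psi\,ds\,dS\qquad\text{for all }\Psi\in C_c(\ov\Omega\times[0,\infty)).
\]
\end{definition}

By Lemma \ref{lem:avg}, the Cauchy-Schwarz inequality and the Riesz theorem, every sequence which is bounded in the layer has a convergent subsequence. For the same reasons, $F_t\lto\hat F$ implies
\begin{equation}\label{lsc}
\liminf_{t\to0^+}\frac1t\int_\Omega Q(F_t)\,dx\ge\int_\pO\int_0^\infty Q(\hat F)\,ds\,dS
\end{equation}
for every non-negative quadratic form $Q$ with constant coefficients. Moreover $F_t\nabla d\lto-\hat F\nu$. Indeed, for a continuous field $\tilde\nu$ we have $t^{-1}\|\nabla d+\tilde\nu\|^2_{\Omega_{Lt}}\to L\|\nu-\tilde\nu\|_\pO^2$, and this can be made arbitrarily small. The same notions apply to functions of an additional variable $z$, which are tested against $\Psi(x,d/t)\,\omega(z)$.

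\begin{lemma}\label{lem:grad}
Let $\psi_t\in H^1(\Omega)$ and $\nabla\psi_t\lto P$.
\begin{enumerate}[(i)]
\item If $\psi_t/t\lto\hat\psi$, then $\hat\psi(y,\cdot)\in H^1_{\rm loc}([0,\infty))$ for almost all $y$, $P=-\nu\,\p_s\hat\psi$, and $\psi_t/t\rightharpoonup\hat\psi(\cdot,0)$ in $L^2(\pO)$.
\item If $\|\nabla\psi_t\|^2=O(t)$, then $P$ is parallel to $\nu$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) By \eqref{strip} the traces of $\psi_t/t$ are bounded in $L^2(\pO)$. Let $\psi_0$ be any of their weak limit points. For a smooth field $a$ and $\chi\in C_c^\infty([0,\infty))$, we integrate $t^{-1}\nabla\psi_t\cdot a\,\chi(d/t)$ by parts and pass to the limit, obtaining
\[
\int_\pO a\cdot\int_0^\infty P\chi\,ds\,dS=\int_\pO a\cdot\nu\,\Big(\psi_0\chi(0)+\int_0^\infty\hat\psi\chi'\,ds\Big)dS.
\]
Since $a$ and $\chi$ are arbitrary, $P=-\nu\p_s\hat\psi$ and $\psi_0=\hat\psi(\cdot,0)$.

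(ii) Let $A$ be a smooth field of skew-symmetric matrices, and let $\chi(0)=0$, $\chi'\in C_c^\infty(0,\infty)$. The field $\Div(\chi(d/t)A)$ is divergence free and compactly supported in $\Omega$. Hence
\[
\frac1t\int_\Omega\chi'\Big(\frac dt\Big)A\nabla d\cdot\nabla\psi_t=-\int_\Omega\chi\Big(\frac dt\Big)\Div A\cdot\nabla\psi_t=O(t^{1/2}).
\]
In the limit, $\int_\pO\int_0^\infty\chi'A\nu\cdot P=0$ for all such $A$ and $\chi$, which is the claim.
\end{proof}

Next we introduce the class to which the bending moments will belong. For $F\in L^2(\Omega)\cap H^1_{\rm loc}(\Omega)$ and $\xi\in H^1(\Omega)$ set
\[
[F]_t^2=t^{-1}\|F\|^2_{\Omega_{2t}}+t\|\nabla F\|^2_{\Omega\setminus\Omega_t},\qquad|\xi|_t=\|\nabla\xi\|+t^{-1}\|\xi\|.
\]

\begin{definition}
We write $F\in\cT$ if there are $\Phi_m\in C^\infty(\ov\Omega)$ such that $\limsup_{t\to0^+}[F-\Phi_m]_t\to0$ as $m\to\infty$.
\end{definition}

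For smooth $\Phi$, Lemma \ref{lem:avg} gives $[\Phi]_t^2\to2\|\Phi\|^2_\pO$. Therefore the $\Phi_m$ converge in $L^2(\pO)$ to a limit depending only on $F$, which we call the trace of $F$ and still denote by $F$. By approximation, $[F]_t^2\to2\|F\|^2_\pO$, and $F$ converges in the layer to its trace. By \eqref{strip} we have $[F]_t\le C\|F\|_{H^1(\Omega)}$, so $H^1(\Omega)\subset\cT$.

\begin{lemma}\label{lem:parts}
Let $F\in\cT$. For all $\xi\in H^1(\Omega)$,
\[
|(F,\p_j\xi)|\le Ct^{1/2}[F]_t|\xi|_t,\qquad\Big|(F,\p_j\xi)-\int_\pO F\xi\nu_j\Big|\le o(t^{1/2})\,|\xi|_t,
\]
where $C$ does not depend on $F$ or $\xi$, and $o(t^{1/2})$ does not depend on $\xi$.
\end{lemma}
\begin{proof}
The first bound follows from $(F,\p_j\xi)=(\theta_tF,\p_j\xi)-(\p_j((1-\theta_t)F),\xi)$. For $F=\Phi_m$ the second expression equals $|(\p_j\Phi_m,\xi)|=O(t)|\xi|_t$. For $F-\Phi_m$ we use the first bound and $\|\xi\|_\pO\le Ct^{1/2}|\xi|_t$, and then we let $m\to\infty$.
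\end{proof}

Finally, we recall two known results.

\begin{theorem}\label{thm:known}
\begin{enumerate}[(i)]
\item {\rm(\cite{DKV})} Let $U$ be a bounded Lipschitz domain with connected boundary and let $L>1$. Set $F^*(y)=\sup\{|F(x)|:x\in U,\ |x-y|\le L\operatorname{dist}(x,\p U)\}$. Then
\[
\|(\nabla v)^*\|_{\p U}\le C(U,L)\big(\|v\|_{\p U}+\|\nabla v\|_{\p U}\big)
\]
for every $v$ which is biharmonic in a neighbourhood of $\ov U$.
\item {\rm(\cite{V84}, and \cite{Mit} if $\pO$ is not connected)} If the harmonic double layer potential of $\psi\in L^2(\pO)$ vanishes in $\R^N\setminus\ov\Omega$, then $\psi$ is constant.
\end{enumerate}
\end{theorem}

\section{The three plate models}\label{Sec:models}

Let $E>0$ be the Young modulus and $\sigma\in(-\frac1{N-1},1)$ the Poisson ratio. Set
\[
\mu=\frac{E}{2(1+\sigma)},\qquad D=\frac E{12(1-\sigma^2)},\qquad\A e=D\big((1-\sigma)e+\sigma(\operatorname{tr}e)I\big).
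\]
The tensor $\A$ is positive definite on symmetric matrices, $D(1-\sigma)=\mu/6$, and
\begin{equation}\label{rankone}
\A(q\odot\nu):(q\odot\nu)=D(q\cdot\nu)^2+\frac\mu{12}|q_\tau|^2.
\end{equation}
Let $\eps(\beta)$ be the symmetric gradient of $\beta$, and let $\fa(\beta,\eta)=\int_\Omega\A\eps(\beta):\eps(\eta)$.

\medskip\noindent\textbf{The Reissner-Mindlin plate.} The energy and the mass are
\[
R_t(\beta,w)=R^k_t(\beta,w)=\fa(\beta,\beta)+\frac{k\mu}{t^2}\|\nabla w-\beta\|^2,\qquad m_t(\beta,w)=\|w\|^2+\frac{t^2}{12}\|\beta\|^2,
\]
for $(\beta,w)\in V\times W$. We consider the five boundary conditions of \cite{AF96}. For the \emph{free} plate, $V=H^1(\Omega)^N$ and $W=H^1(\Omega)$. In the other cases $W=H^1_0(\Omega)$, and $V$ is the subspace of $H^1(\Omega)^N$ defined by the following condition on $\pO$: $\beta=0$ (\emph{hard clamped}), $\beta\cdot\nu=0$ (\emph{soft clamped}), $\beta_\tau=0$ (\emph{hard simply supported}), or no condition (\emph{soft simply supported}).

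\begin{lemma}\label{lem:korn}
We have $\|\nabla\beta\|^2\le CR_t(\beta,w)$ and $\|\beta\|^2\le C(R_t(\beta,w)+\|w\|^2)$. If $w\in H^1_0(\Omega)$, then $\|\beta\|^2\le CR_t(\beta,w)$.
\end{lemma}
\begin{proof}
Fix $\chi\in C_c^\infty(\Omega)$ with integral one. By Korn's inequality, $\nabla\beta$ is within $C\|\eps(\beta)\|$ of a constant skew-symmetric matrix. This matrix is controlled because $|(\chi,\p_i\beta_j-\p_j\beta_i)|\le C\|\nabla w-\beta\|$. The bounds on $\|\beta\|$ follow from Poincar\'e's inequality and the identities $(\chi,\beta)=(\chi,\beta-\nabla w)-(\nabla\chi,w)$ and, for $w\in H^1_0(\Omega)$, $\int\beta=\int(\beta-\nabla w)$.
\end{proof}

\noindent\textbf{The Kirchhoff-Love plate.} The energy is $\fa(\nabla u,\nabla u)$ on $\cK=\{u\in W:\nabla u\in V\}$. This space is $H^2(\Omega)$, $H^2_0(\Omega)$ or $H^2(\Omega)\cap H^1_0(\Omega)$ for free, clamped or simply supported plates, respectively. Let $\la_1\le\la_2\le\dots$ be the eigenvalues. For $f\in L^2(\Omega)$ we define $u=G_0f\in\cK$ by
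\begin{equation}\label{KLweak}
\fa(\nabla u,\nabla v)=(g,v)\quad\text{for all }v\in\cK,\qquad\text{where }g=f-u.
\end{equation}
Then $\|u\|_{H^2(\Omega)}+\|g\|_{-1}\le C\|f\|_{-1}$. The bending moment $M=\A\nabla^2u$ satisfies $\Div M=D\nabla\Delta u$.

\medskip\noindent\textbf{The elastic plate.} Here we assume also that $\sigma<1/2$, so that the Lam\'e constants $\mu$ and $2\mu\sigma/(1-2\sigma)$ define a positive energy in $\R^{N+1}$. Let $I=(-\frac12,\frac12)$. We write the displacement of the point $(x,tz)$ as $(t\,b(x,z),w(x,z))$. Bending displacements are those with $b$ odd and $w$ even in $z$. The energy space consists of all such pairs in $H^1(\Omega\times I)^{N+1}$ for the \emph{free} plate, and of those vanishing on $\pO\times I$ for the \emph{clamped} plate.

Set $\gamma=\sigma/(1-\sigma)$ and $\Lambda=2\mu(1-\sigma)/(1-2\sigma)$, and let $\nabla$, $\eps$, $\Div$ act on $x$ only. After completing a square, the elastic energy divided by $t^3$ becomes
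\begin{align*}
Q_t(b,w)&=S_t(b,w)+\Lambda\int_{\Omega\times I}\big(t^{-2}\p_zw+\gamma\Div b\big)^2,\\
S_t(b,w)&=\int_{\Omega\times I}\Big(12\,\A\eps(b):\eps(b)+\frac\mu{t^2}|\p_zb+\nabla w|^2\Big).
\end{align*}
The mass divided by $t$ is $m_t(b,w)=\int_{\Omega\times I}(w^2+t^2|b|^2)$. Thus the eigenvalues of $Q_t$ with respect to $m_t$ are the bending eigenvalues of the Lam\'e system divided by $t^2$.

For odd $n\ge1$ let $s_n=(-1)^{\frac{n-1}2}\sqrt2\sin n\pi z$ and $c_n=s_n'/(n\pi)$. These are orthonormal bases of the odd and of the even functions in $L^2(I)$. Set
\[
\alpha_n=\int_Izs_n=\frac{2\sqrt2}{(n\pi)^2},\qquad a_n=12\alpha_n^2=\frac{96}{(n\pi)^4},\qquad k_n=\frac{n^2\pi^2}{12},
\]
so that $\sum a_n=1$ and $\int_Ic_n=n\pi\alpha_n$. We define the \emph{modes} $(\beta_n,w_n)$ of $(b,w)$ by
\[
b=-\sum_n\alpha_ns_n(z)\beta_n(x),\qquad w=\sum_nn\pi\alpha_nc_n(z)w_n(x).
\]
They satisfy the free or the hard clamped conditions, respectively. All the modes of $(-z\nabla u,u)$ are equal to $(\nabla u,u)$. Since $c_n(\pm\frac12)=0$, the coefficient of $c_n$ in $\p_zb+\nabla w$ is $n\pi\alpha_n(\nabla w_n-\beta_n)$. Parseval's identity then gives
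\begin{equation}\label{modes}
S_t(b,w)=\sum_na_nR_t^{k_n}(\beta_n,w_n),\qquad\bar w:=\int_I6\big(\tfrac14-z^2\big)w\,dz=\sum_na_nw_n.
\end{equation}

\noindent\textbf{Common notation.} For the RM plate we put $Q_t=R_t$ and $\bar w=w$. For either model, let $\la_j(t)$ be the eigenvalues of $Q_t$ with respect to $m_t$. Let $\cH_t$ be the corresponding $L^2$ space with squared norm $m_t$, and let $B_t$ be the resolvent at $-1$ of the operator associated with $Q_t$ in $\cH_t$. The map $\cE f=(0,f)$ is an isometry of $L^2(\Omega)$ into $\cH_t$. The \emph{solution operator} $G_t$ in $L^2(\Omega)$ maps $f$ to the deflection $\bar w$ of the minimiser of $Q_t+\|\bar w\|^2-2(f,\bar w)$. The minimum equals $-(G_tf,f)$.

\begin{definition}\label{def:edge}
Let $\fe$ be a quadratic form on the range of $G_0$. We say that the model has \emph{edge energy} $\fe$ if the following statements hold as $t\to0^+$.
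\begin{enumerate}[(a)]
\item $\|G_t-G_0+tK\|_{\mathcal L(L^2(\Omega))}=o(t)$, where $K$ is the bounded self-adjoint operator with $(Kf,f)=\fe(G_0f)$.
\item $\|B_t-\cE G_0\cE^*\|_{\mathcal L(\cH_t)}\le Ct$.
\item Let $\la=\la_{j+1}=\dots=\la_{j+m}$ have multiplicity $m$, and let $\kappa_1\le\dots\le\kappa_m$ be the eigenvalues of $\fe$ on its eigenspace, with respect to the $L^2$ product. Then $\la_{j+i}(t)=\la+t\kappa_i+o(t)$ for $i=1,\dots,m$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:abstract}
Assume that, for every $f\in L^2(\Omega)$,
\[
|((G_t-G_0)f,f)|\le Ct\|f\|_{-1}^2\qquad\text{and}\qquad t^{-1}((G_t-G_0)f,f)\to-\fe(G_0f).
\]
Then the model has edge energy $\fe$.
\end{lemma}
\begin{proof}
By polarisation, the bilinear forms of $(G_t-G_0)/t$ converge pointwise and are uniformly bounded with respect to $\|\cdot\|_{-1}$. The unit ball of $L^2(\Omega)$ is precompact in this norm, so they converge uniformly on it. This proves (a).

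Endow the energy space $X$ with the squared norm $q_t=Q_t+\|\bar w\|^2$. Let $\iota:X\to\cH_t$ be the embedding and let $T:X\to L^2(\Omega)$ be the map $Z\mapsto\bar w$, so that $G_t=TT^*$. We claim that
\begin{equation}\label{mass}
\|\iota-\cE T\|\le Ct,\qquad\big|m_t(Z)-\|TZ\|^2\big|\le Ct^2q_t(Z).
\end{equation}
For the RM plate this follows from Lemma \ref{lem:korn}. For the elastic plate, we have $\|w-\bar w\|_{\Omega\times I}\le C\|\p_zw\|_{\Omega\times I}\le Ct^2Q_t^{1/2}$. Moreover, by Lemma \ref{lem:korn} and $k_n\ge k_1$,
\[
\|b\|^2_{\Omega\times I}=\frac1{12}\sum a_n\|\beta_n\|^2\le C\sum a_n\big(R_t^{k_n}(\beta_n,w_n)+\|w_n\|^2\big)\le C\big(S_t+\|w\|^2_{\Omega\times I}\big),
\]
and \eqref{mass} follows.

By \eqref{mass}, $B_t=\iota(1+O(t^2))\iota^*=\cE G_t\cE^*+O(t)$, which gives (b). Also, the quotients $m_t/(Q_t+m_t)$ and $\|\bar w\|^2/q_t$ differ by $O(t^2)$ uniformly on $X$. By the max-min principle, $(1+\la_j(t))^{-1}$ differs by $O(t^2)$ from the $j$-th eigenvalue of $G_t$. Now (c) follows from (a) and first-order perturbation theory, because $(Ku,u)=(1+\la)^{-2}\fe(u)$ on the eigenspace.
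\end{proof}

For the RM plate we have $T=\cE^*\iota$. Hence the proof also gives, on every Lipschitz domain and for all five boundary conditions,
\begin{equation}\label{compress}
\cE^*B_t\cE=G_t+O(t^2).
\end{equation}

\section{Boundary regularity of the Kirchhoff-Love plate}\label{Sec:reg}

In this section and in the next one we assume that $\Omega$ is of class $C^\infty$ if the plate is simply supported. For free and clamped plates, $\Omega$ is only Lipschitz.

\begin{theorem}\label{thm:reg}
Let $u=G_0f$. Then $\nabla^2u\in\cT$ and $[\nabla^2u]_t\le C\|f\|_{-1}$. If the plate is clamped, then $\nabla^2u=(\Delta u)\,\nu\otimes\nu$ on $\pO$.
\end{theorem}
\begin{proof}
In the simply supported case let $A_0=G_0^{-1}$. Elliptic regularity gives $\dom A_0\subset H^4(\Omega)$, while $\dom A_0^{1/2}\subset H^2(\Omega)$. By interpolation, $\dom A_0^{3/4}\subset H^3(\Omega)$ and $\dom A_0^{1/4}\subset H^1(\Omega)$. Hence $\|u\|_{H^3(\Omega)}\le C\|A_0^{-1/4}f\|\le C\|f\|_{-1}$, which suffices. We now consider free and clamped plates.

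\smallskip\noindent\textbf{Step 1: energy in a strip.} We claim that
\begin{equation}\label{stripu}
\|\nabla^2u\|^2_{\Omega_s}\le Cs\|f\|^2_{-1}\qquad\text{for all }s>0.
\end{equation}
Let $\chi\ge0$ be smooth, compactly supported in a chart, and equal to one near a compact piece $\Gamma$ of $\pO$. For small $s$, the diffeomorphism $\Xi_s(x)=x+s\chi(x)e_N$ maps $\Omega$ into itself, and $\Xi_s(\Omega)$ does not meet $\Sigma_s=\{y+re_N:y\in\Gamma,\ 0<r<s\}$. By \eqref{KLweak}, for all $v\in\cK$,
\begin{equation}\label{var}
\fa(\nabla(v-u),\nabla(v-u))=\fa(\nabla v,\nabla v)-\fa(\nabla u,\nabla u)-2(g,v-u).
\end{equation}
For the free plate take $v=u\circ\Xi_s$. For the clamped plate extend $u$ by zero and take $v=u\circ\Xi_s^{-1}$. In both cases $v\in\cK$ and $\|v-u\|_{H^1(\Omega)}\le Cs\|u\|_{H^2(\Omega)}$.

In the free case a change of variables shows that the right-hand side of \eqref{var} equals
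\[
-\int_{\Omega\setminus\Xi_s(\Omega)}\A\nabla^2u:\nabla^2u+O(s)\|f\|^2_{-1},
\]
while the left-hand side is non-negative. In the clamped case the right-hand side is $O(s)\|f\|_{-1}^2$, and $v=0$ on $\Sigma_s$. In both cases $\|\nabla^2u\|^2_{\Sigma_s}\le Cs\|f\|_{-1}^2$. A finite covering gives \eqref{stripu}.

\smallskip\noindent\textbf{Step 2: the uniform bound.} Extend $g/D$ by zero and let $u_1$ be its convolution with a fundamental solution of $\Delta^2$. Then $\|u_1\|_{H^3(\Omega)}\le C\|g\|_{-1}$, so $\nabla^2u_1\in\cT$ and $[\nabla^2u_1]_t\le C\|f\|_{-1}$. The function $u_2=u-u_1$ is biharmonic and satisfies \eqref{stripu}. By interior estimates,
\[
\|\nabla^3u_2\|^2_{\Omega_{2s}\setminus\Omega_s}\le Cs^{-2}\|\nabla^2u_2\|^2_{\Omega_{3s}}\le Cs^{-1}\|f\|_{-1}^2.
\]
Summing over $s=2^it$, $i\ge0$, we obtain $[\nabla^2u]_t\le C\|f\|_{-1}$.

\smallskip\noindent\textbf{Step 3: existence of the trace.} Let $v=\p_ju_2\in H^1(\Omega)$. In a chart, consider $U=\{|x'|<R,\ \varphi(x')<x_N<h\}$, with $R$ and $h$ such that $\ov U+se_N\subset\Omega$ for small $s>0$. The functions $v_s=v(\cdot+se_N)$ are biharmonic near $\ov U$.

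We check that $v_s$ and $\nabla v_s$ are bounded in $L^2(\p U)$. On the top of $U$ this is clear. On the lateral side it holds for almost every choice of $R$, by Fubini's theorem. On the bottom we use the trace theorem for $v_s$, while pointwise interior estimates and \eqref{stripu} give
\[
\int_{|x'|<R}|\nabla v(x',\varphi(x')+s)|^2dx'\le Cs^{-1}\|\nabla v\|^2_{\Omega_{2s}}\le C.
\]
By weak compactness and Mazur's lemma, there are convex combinations $v^m$ of the $v_s$ with $s<1/m$ such that $(v^m,\nabla v^m)$ is a Cauchy sequence in $L^2(\p U)$. Clearly $\nabla v^m\to\nabla v$ pointwise in $U$. By Theorem \ref{thm:known}(i) and Fatou's lemma,
\[
\delta_m:=\|(\nabla v^m-\nabla v)^*\|_{\p U}\to0.
\]

Fix $R'<R$. If the aperture $L$ is large and $r_0$ is small, the vertical segments of length $r_0$ above the bottom points with $|x'|<R'$ lie in the approach regions of these points. Hence the integral of $|\nabla v^m-\nabla v|^2$ over $\{|x'|<R',\ 0<x_N-\varphi(x')<s\}$ is at most $Cs\delta_m^2$ for $s<r_0$. Arguing as in Step 2, we find
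\[
\limsup_{t\to0^+}[\chi(\nabla v^m-\nabla v)]_t\le C\delta_m
\]
for every smooth $\chi$ compactly supported in $\{|x'|<R',\ |x_N-\varphi(x')|<r_0/2\}$. Since $\chi\nabla v^m\in C^\infty(\ov\Omega)$, a partition of unity shows that $\nabla v\in\cT$.

\smallskip\noindent\textbf{Step 4: the clamped edge.} Here $\p_ju\in H^1_0(\Omega)$, so $\p_ju/t$ is bounded in the layer by \eqref{strip} and \eqref{stripu}. By Lemma \ref{lem:grad}(i), every row of the trace of $\nabla^2u$ is parallel to $\nu$. By symmetry, this trace is a multiple of $\nu\otimes\nu$.
\end{proof}

\section{The expansion for the Reissner-Mindlin plate}\label{Sec:RM}

We first show that every RM configuration is close to a KL configuration.

\begin{lemma}\label{lem:dec}
For every $(\eta,v)\in V\times W$ there is $v^\sharp\in\cK$ such that $\xi=\eta-\nabla v^\sharp$ and $v^\flat=v-v^\sharp$ satisfy
\[
\|\nabla^2v^\sharp\|+|\xi|_t+t^{-1}|v^\flat|_t\le CR_t(\eta,v)^{1/2}.
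\]
\end{lemma}
\begin{proof}
\textbf{Step 1: the free plate.} Let $\{x_i\}$ be a maximal $t/2$-separated subset of $\ov\Omega$. Let $\{\chi_i\}$ be a smooth partition of unity on $\ov\Omega$ subordinate to the balls $B_i=B(x_i,t)$, with $|\nabla^m\chi_i|\le Ct^{-m}$. Set $B_i^*=\Omega\cap B(x_i,Lt)$, where $L$ is a large constant depending on $\Omega$.

Since $\Omega$ is Lipschitz, for $x\in\ov\Omega$ and small $r$ we have $|\Omega\cap B(x,r)|\ge r^N/C$ and
\[
\inf_{c\in\R}\|\psi-c\|_{\Omega\cap B(x,r)}\le Cr\|\nabla\psi\|_{\Omega\cap B(x,Cr)}.
\]
Applying this inequality first to $\eta$, and then to $v$ minus a linear function, we find affine functions $\ell_i$ with
\begin{equation}\label{affine}
t^{-1}\|\eta-\nabla\ell_i\|_{B_i^*}+t^{-1}\|\nabla(v-\ell_i)\|_{B_i^*}+t^{-2}\|v-\ell_i\|_{B_i^*}\le CE_i.
\end{equation}
Here $E_i=\|\nabla\eta\|_{\Omega\cap B(x_i,Ct)}+t^{-1}\|\nabla v-\eta\|_{\Omega\cap B(x_i,Ct)}$. By bounded overlap and Lemma \ref{lem:korn}, $\sum E_i^2\le CR_t(\eta,v)$.

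For a smooth function $\ell$ set $N_i(\ell)=\sum_{m=0}^2t^{m-2}\|\nabla^m\ell\|_{B_i}$. If $B_i$ meets $B_j$, then \eqref{affine} and the equivalence of norms on affine functions give $N_i(\ell_i-\ell_j)\le C(E_i+E_j)$. Let $v^\sharp=\sum\chi_i\ell_i$. On $B_i\cap\Omega$ we have $v^\sharp-\ell_i=\sum_j\chi_j(\ell_j-\ell_i)$. Together with \eqref{affine}, this proves the required estimate on $B_i\cap\Omega$, with the sum of the neighbouring $E_j$ on the right-hand side. It remains to square and sum over $i$.

\smallskip\noindent\textbf{Step 2: the other boundary conditions.} For each $B_i$ meeting $\pO$ we shall replace $\ell_i$ by a function $\tilde\ell_i$ satisfying the boundary conditions, in such a way that $\sum N_i(\ell_i-\tilde\ell_i)^2\le CR_t(\eta,v)$. This preserves the estimate and gives $v^\sharp\in\cK$.

Take a chart with origin in $B_i\cap\pO$, let $\Gamma$ be the graph of $\varphi$ over $\{|x'|<t\}$, and write $\ell_i=b'\cdot x'+b_Nx_N+c$ and $b=(b',b_N)$. Since $v=0$ on $\Gamma$, the trace inequality and \eqref{affine} give $\|\ell_i\|_\Gamma\le Ct^{3/2}E_i$. Let $\chi$ be a standard mollifier at scale $t$ in $\R^{N-1}$, and set $a=\int\chi\nabla\varphi\,dx'$ and $e_i=t^{1-N/2}E_i$. Testing $\ell_i(x',\varphi(x'))$ with $\nabla\chi$ and with $\chi$, we get
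\begin{equation}\label{tang}
|b'+b_Na|\le Ce_i,\qquad|c|\le C\Big(te_i+t|b'|+|b_N|\sup_{|x'|<t}|\varphi|\Big).
\end{equation}

In both clamped cases $\eta\cdot\nu=0$ on $\Gamma$, so $\|b\cdot\nu\|_\Gamma\le Ct^{1/2}E_i$. Since $\nu\,dS=(\nabla\varphi,-1)\,dx'$, testing with $\chi$ gives $|b'\cdot a-b_N|\le Ce_i$. Combining this with \eqref{tang}, we find $(1+|a|^2)|b_N|\le Ce_i$, and hence $|b|+|c|/t\le Ce_i$. Thus $N_i(\ell_i)\le CE_i$, and we take $\tilde\ell_i=0$.

In the simply supported cases $\varphi$ is smooth and we may assume $\nabla\varphi(0)=0$. Then \eqref{tang} gives $|b'|+|c|/t\le C(e_i+t|b|)$. We take $\tilde\ell_i=b_N(x_N-\varphi(x'))$, for which
\[
N_i(\ell_i-\tilde\ell_i)\le C(E_i+t^{N/2}|b|)\le C(E_i+\|\eta\|_{B_i^*}).
\]
We conclude by the last statement of Lemma \ref{lem:korn}.
\end{proof}

By Theorem \ref{thm:reg} we may define, on the range of $G_0$,
\[
\ft(u)=\int_\pO|(\nabla^2u\,\nu)_\tau|^2\,dS.
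\]
We also set $c(k)=\mu/(6\sqrt{3k})$.

\begin{theorem}\label{thm:RM}
Let $N\ge2$, $k>0$, and let $\Omega$ be a bounded Lipschitz domain in $\R^N$. In the sense of Definition \ref{def:edge}, the free RM plate has edge energy $-c(k)\,\ft$, and the hard and soft clamped RM plates have edge energy $0$. If $\Omega$ is of class $C^\infty$, the soft simply supported RM plate has edge energy $-c(k)\,\ft$, and the hard simply supported one has edge energy $0$.
\end{theorem}
\begin{proof}
Let $u=G_0f$. For $(\eta,v)\in V\times W$ define the residual
\[
\varrho(\eta,v)=(g,v)-\int_\Omega M:\nabla\eta,
\]
and set $r(t)=r^k(t)=\sup_{V\times W}(2\varrho-R^k_t)$. Equivalently, $r(t)$ is the smallest constant such that $\varrho^2\le r(t)R_t$. Expanding the functional which defines $G_t$ around $(\nabla u,u)$, we find
\begin{equation}\label{compl}
0\le((G_t-G_0)f,f)=\sup_{V\times W}\big(2\varrho(\eta,v)-R_t(\eta,v)-\|v\|^2\big)\le r(t).
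\end{equation}

\smallskip\noindent\textbf{Step 1: the residual is concentrated on the edge.} By \eqref{KLweak}, $\varrho(\nabla v^\sharp,v^\sharp)=0$. Hence, in the notation of Lemma \ref{lem:dec}, $\varrho(\eta,v)=\varrho(\xi,v^\flat)$. We have $|(g,v^\flat)|\le Ct\|f\|_{-1}R_t(\eta,v)^{1/2}$. Therefore Lemma \ref{lem:parts} and Theorem \ref{thm:reg} give
\begin{equation}\label{rbound}
r(t)\le Ct\|f\|_{-1}^2
\end{equation}
and, uniformly in $(\eta,v)$,
\begin{equation}\label{rform}
\varrho(\eta,v)=-\int_\pO M\nu\cdot\xi+o(t^{1/2})R_t(\eta,v)^{1/2}.
\end{equation}

\smallskip\noindent\textbf{Step 2: the boundary values of $M$.} For clamped plates, $M\nu$ is parallel to $\nu$ by Theorem \ref{thm:reg}. We claim that in the other cases
\begin{equation}\label{Mnn}
M\nu\cdot\nu=0\quad\text{on }\pO.
\end{equation}
For smooth simply supported plates this is the classical natural boundary condition. For the free plate, let $\Phi$ be a smooth function and $\tilde\nu$ a smooth field, and let $\chi\in C_c^\infty([0,\infty))$ with $\chi'(0)=1$. Set
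\[
v_t=t^2\Phi\,\chi(d/t),\qquad\eta_t=-t\Phi\,\chi'(d/t)\,\tilde\nu.
\]
By Lemma \ref{lem:parts}, $\varrho(\eta_t,v_t)/t\to\int_\pO\Phi\,M\nu\cdot\tilde\nu$. Since $\nabla v_t-\eta_t=t\Phi\chi'\,(\nabla d+\tilde\nu)+t^2\chi\nabla\Phi$, Lemma \ref{lem:avg} gives, for fixed $\delta\in(0,1)$,
\[
\limsup_{t\to0^+}t^{-1}R_{\delta t}(\eta_t,v_t)\le C_\Phi\big(\|\tilde\nu\|^2_\pO+\delta^{-2}\|\tilde\nu-\nu\|^2_\pO\big).
\]
Now use \eqref{rbound} at thickness $\delta t$, that is, $\varrho^2\le C\delta t\,R_{\delta t}$. Letting $t\to0^+$, and then $\tilde\nu\to\nu$ in $L^2(\pO)$, we obtain $(\int_\pO\Phi\,M\nu\cdot\nu)^2\le C_\Phi\,\delta$. Since $\delta$ and $\Phi$ are arbitrary, \eqref{Mnn} follows.

Note that $\xi\in V$. Hence $M\nu\cdot\xi=0$ on $\pO$ in the two clamped cases and in the hard simply supported case, and \eqref{rform} gives
\begin{equation}\label{rsmall}
r(t)=o(t).
\end{equation}
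By \eqref{compl}, \eqref{rbound} and Lemma \ref{lem:abstract}, this proves the theorem in these three cases. From now on the plate is free or soft simply supported. Thus $V=H^1(\Omega)^N$ and $M\nu=\frac\mu6(\nabla^2u\,\nu)_\tau$.

\smallskip\noindent\textbf{Step 3: upper bound.} Take a sequence $t\to0^+$ realising $\limsup r(t)/t$, and pairs $(\eta_t,v_t)$ with $(2\varrho-R_t)(\eta_t,v_t)\ge r(t)-t^2$. By \eqref{rbound}, $R_t(\eta_t,v_t)=O(t)$. We decompose these pairs by Lemma \ref{lem:dec}. Up to a subsequence, $\xi_t/t\lto\hat\xi$ and $v_t^\flat/t^2\lto\hat v$, and Lemma \ref{lem:grad}(i) gives
\[
\nabla\xi_t\lto-\p_s\hat\xi\otimes\nu,\qquad\nabla v_t^\flat/t\lto-\nu\,\p_s\hat v.
\]
By Lemma \ref{lem:grad}(ii) and symmetry, we may also assume that $\nabla^2v_t^\sharp\lto\hat a\,\nu\otimes\nu$ for a scalar function $\hat a$. Therefore
\[
\eps(\eta_t)\lto(\hat a\nu-\p_s\hat\xi)\odot\nu,\qquad t^{-1}(\nabla v_t-\eta_t)\lto-\nu\,\p_s\hat v-\hat\xi.
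\]
Keeping only the tangential components, we deduce from \eqref{lsc} and \eqref{rankone} that
\[
\liminf\frac{R_t(\eta_t,v_t)}t\ge\int_\pO\int_0^\infty\Big(\frac\mu{12}|\p_s\hat\xi_\tau|^2+k\mu|\hat\xi_\tau|^2\Big)\ge\mu\sqrt{\frac k{12}}\,\|\hat\xi_\tau(\cdot,0)\|^2_\pO.
\]
By \eqref{rform}, \eqref{Mnn} and Lemma \ref{lem:grad}(i), $\varrho(\eta_t,v_t)/t\to-\int_\pO M\nu\cdot\hat\xi_\tau(\cdot,0)$. Maximising over $\hat\xi_\tau(\cdot,0)$, we get
\begin{equation}\label{rup}
\limsup_{t\to0^+}\frac{r(t)}t\le\frac1\mu\sqrt{\frac{12}k}\,\|M\nu\|^2_\pO=c(k)\,\ft(u).
\end{equation}

\smallskip\noindent\textbf{Step 4: lower bound.} Let $\eta_t=t\,\chi(d/t)\,\psi$, where $\psi$ is a smooth field and $\chi\in C_c^\infty([0,\infty))$ with $\chi(0)=1$. By Lemmas \ref{lem:parts} and \ref{lem:avg},
\begin{gather*}
\frac{\varrho(\eta_t,0)}t\to-\int_\pO M\nu\cdot\psi,\qquad\frac{\|\Div\eta_t\|^2}t\to\|\psi\cdot\nu\|_\pO^2\int_0^\infty\chi'^2,\\
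\frac{R_t(\eta_t,0)}t\to\int_\pO\int_0^\infty\Big(\big(D(\psi\cdot\nu)^2+\tfrac\mu{12}|\psi_\tau|^2\big)\chi'^2+k\mu|\psi|^2\chi^2\Big).
\end{gather*}
We let $\chi$ approximate $e^{-\sqrt{12k}\,s}$ in $H^1(0,\infty)$, and we let $\psi$ approximate the tangential field $-\mu^{-1}\sqrt{12/k}\,M\nu$ in $L^2(\pO)$. Thus, for every $\delta>0$, there are $\eta_t$ with $R_t(\eta_t,0)=O(t)$ and
\begin{equation}\label{recov}
\lim_{t\to0^+}\frac{(2\varrho-R_t)(\eta_t,0)}t\ge c(k)\,\ft(u)-\delta,\qquad\lim_{t\to0^+}\frac{\|\Div\eta_t\|^2}t\le\delta.
\end{equation}
By \eqref{compl}, \eqref{rup} and \eqref{recov}, $t^{-1}((G_t-G_0)f,f)\to c(k)\,\ft(u)$. We conclude by \eqref{rbound} and Lemma \ref{lem:abstract}.
\end{proof}

\begin{rem}
Let $(\beta_t,w_t)$ be the minimiser which defines $G_tf$. The supremum in \eqref{compl} equals $R_t(\beta_t-\nabla u,w_t-u)+\|w_t-u\|^2$. Hence the error in the energy norm is $(t\,|\fe(u)|)^{1/2}+o(t^{1/2})$, where $\fe$ is the edge energy. Note also that statement (b) of Definition \ref{def:edge} contains the bound $\|B_t\cE-\cE G_0\|\le Ct$ for the quantity studied in \cite{BF}.
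\end{rem}

\section{The expansion for the elastic plate}\label{Sec:el}

The constant for clamped plates is defined by a plane strain problem in the half-strip $\Pi=(0,\infty)\times I$. Let $p(z)=\frac12(z^2-\frac1{20})$, so that $p'=z$ and $\int_I(\frac14-z^2)p=0$. For $Y=(Y_1,Y_2)\in H^1_{\rm loc}(\ov\Pi)^2$ let
\[
\cW(Y)=\int_\Pi\Big(12D(\p_sY_1)^2+\mu(\p_zY_1+\p_sY_2)^2+\Lambda(\p_zY_2+\gamma\p_sY_1)^2\Big)ds\,dz,
\]
which is comparable to the squared $L^2$ norm of the strain of $Y$. Set
\[
c_{\rm cl}=\inf\{\cW(Y):Y(0,z)=(0,-\gamma p(z))\}.
\]

\begin{lemma}\label{lem:cell}
We have $c_{\rm cl}>0$ if and only if $\sigma\neq0$. The infimum does not change if $Y$ is required to be smooth, to vanish for large $s$, and to have $Y_1$ odd and $Y_2$ even in $z$.
\end{lemma}
\begin{proof}
The first claim follows from Korn's inequality in $(0,1)\times I$, because $(0,p)$ is not the trace of a rigid motion.

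Let $Y$ be admissible with finite energy. By convexity we may assume that it has the required parity. By Korn's inequality, the $H^1$ distance in $(L,L+1)\times I$ between $Y$ and a suitable rigid motion $(-az,as+c)$ tends to zero as $L\to\infty$. So, with an arbitrarily small increase of $\cW$, we may assume that $Y$ equals such a motion for $s\ge L+1$. On this set we replace $Y$ by $(-zh'(s),h(s))$, where $h(s)=(as+c)\theta(s/L')$ and $L'>L+1$. This costs at most $C\int h''^2$, which tends to zero as $L'\to\infty$. Finally, $Y+(0,\gamma p(z)\theta(s))$ has bounded support and zero trace at $s=0$, so it can be approximated in $H^1$ by smooth fields with these properties and the same parity.
\end{proof}

\begin{theorem}\label{thm:el}
Let $N\ge2$, $\sigma\in(-\frac1{N-1},\frac12)$, and let $\Omega$ be a bounded Lipschitz domain in $\R^N$. In the sense of Definition \ref{def:edge}, the free and the clamped elastic plates have edge energies
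\[
\fe(u)=-\frac{31\,\zeta(5)\mu}{\pi^5}\,\ft(u)\qquad\text{and}\qquad\fe(u)=c_{\rm cl}\int_\pO(\Delta u)^2\,dS,
\]
respectively.
\end{theorem}
\begin{proof}
Let $u=G_0f$, and let $\varrho$ and $r^k$ be as in the previous section, for the free or the hard clamped conditions. We write a competitor as $(-z\nabla u,u)+Z$, where $Z=(b,w)$ has modes $(\eta_n,v_n)$. By \eqref{modes}, $((G_0-G_t)f,f)=\min_ZJ_t(Z)$, where
\begin{equation}\label{J}
\begin{split}
J_t(Z)&=\sum_na_n\big(R_t^{k_n}-2\varrho\big)(\eta_n,v_n)+\|\bar w\|^2+P_t(Z),\\
P_t(Z)&=\Lambda\int_{\Omega\times I}\big(t^{-2}\p_zw+\gamma\Div b-\gamma z\Delta u\big)^2.
\end{split}
\end{equation}
By Lemma \ref{lem:abstract}, it suffices to prove that $|\min J_t|\le Ct\|f\|^2_{-1}$ and $t^{-1}\min J_t\to\fe(u)$.

\smallskip\noindent\textbf{Step 1: uniform bounds.} Since $r^{k_n}\le r^{k_1}$, we deduce from \eqref{J} and \eqref{rbound} that
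\begin{equation}\label{Jlow}
\min J_t\ge-\sum_na_nr^{k_n}(t)\ge-Ct\|f\|^2_{-1}.
\end{equation}
For $\Phi\in C^\infty(\ov\Omega)$ set
\[
h_t=\Phi+(1-\theta_t)(\Delta u-\Phi)\in H^1(\Omega),\qquad Z_t^\Phi=(0,t^2\gamma p(z)h_t).
\]
This field has $\bar w=0$ and $b=0$, so it does not contribute to $\sum a_n\varrho(\eta_n,v_n)$. Moreover,
\begin{equation}\label{poisson}
(S_t+P_t)(Z_t^\Phi)\le C\big(t^2\|\nabla h_t\|^2+\|h_t-\Delta u\|^2\big)\le Ct[\Delta u-\Phi]_t^2+Ct^2\|\nabla\Phi\|^2.
\end{equation}
For $\Phi=0$ it is admissible for both boundary conditions, and so $\min J_t\le Ct\|f\|^2_{-1}$ by Theorem \ref{thm:reg}. Since $\Delta u\in\cT$, we can also choose $\Phi$ so that the upper limit of $t^{-1}(S_t+P_t)(Z_t^\Phi)$ and $\|\Phi-\Delta u\|_\pO$ are both as small as we wish.

\smallskip\noindent\textbf{Step 2: the free plate.} We have $c(k_n)=\mu/(3n\pi)$, and hence
\[
\sum_na_nc(k_n)=\frac{32\mu}{\pi^5}\sum_{n\text{ odd}}\frac1{n^5}=\frac{31\,\zeta(5)\mu}{\pi^5}.
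\]
Thus \eqref{Jlow}, \eqref{rup} and dominated convergence give $\liminf t^{-1}\min J_t\ge\fe(u)$.

Conversely, fix $n_0$ and $\delta>0$. Let $\eta_{n,t}$ be the fields in \eqref{recov} for $k=k_n$, and set
\[
Z_t=Z_t^\Phi+\Big(-\sum_{n\le n_0}\alpha_ns_n(z)\eta_{n,t},\,0\Big).
\]
The second summand has modes $(\eta_{n,t},0)$, and the squared norm of the divergence of its first component is at most $\delta t+o(t)$. By \eqref{J}, \eqref{recov}, \eqref{poisson} and the Cauchy-Schwarz inequality, a suitable choice of $\Phi$ gives
\[
\limsup_{t\to0^+}t^{-1}J_t(Z_t)\le-\sum_{n\le n_0}a_nc(k_n)\,\ft(u)+C\delta.
\]
It remains to let $\delta\to0$ and $n_0\to\infty$.

\smallskip\noindent\textbf{Step 3: the clamped plate, lower bound.} By \eqref{rsmall} and $r^{k_n}\le r^{k_1}$,
\begin{equation}\label{linsmall}
\Big|\sum_na_n\varrho(\eta_n,v_n)\Big|\le o(t^{1/2})S_t(Z)^{1/2}
\end{equation}
uniformly in $Z$. Let $Z_t=(b_t,w_t)$ be the minimisers along a sequence realising $\liminf t^{-1}\min J_t$. By Step 1 and \eqref{linsmall}, we have $(S_t+P_t)(Z_t)=O(t)$ and $J_t(Z_t)\ge(S_t+P_t)(Z_t)-o(t)$.

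Korn's inequality for each fixed $z$ gives $\|\nabla b_t\|^2_{\Omega\times I}=O(t)$. Since $b_t$ vanishes on $\pO\times I$, \eqref{strip} shows that $b_t/t$ is bounded in the layer. The same is true of $\Gamma_t=t^{-1}(\p_zb_t+\nabla w_t)$ and, by the bound on $P_t$, of $t^{-2}\p_zw_t$. For $\omega\in H^1_0(I)$ we have
\begin{equation}\label{wmom}
\nabla\Big(\frac1t\int_Iw_t\omega\,dz\Big)=\int_I\Gamma_t\omega\,dz+\int_I\frac{b_t}t\omega'\,dz.
\end{equation}
Taking $\omega=6(\frac14-z^2)$ and using \eqref{strip}, we see that $\bar w_t/t^2$ is bounded in the layer. By Poincar\'e's inequality in $z$, so is $w_t/t^2$.

Up to a subsequence, $b_t/t\lto\hat b$ and $w_t/t^2\lto\hat w$, and the other quantities above converge as well. We apply Lemma \ref{lem:grad}(i) to $\int_Ib_t\omega\,dz$ and to $t^{-1}\int_Iw_t\omega\,dz$, for $\omega\in C_c^\infty(I)$. In view of \eqref{wmom}, we obtain
\[
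\nabla b_t\lto-\p_s\hat b\otimes\nu,\qquad\Gamma_t\lto\p_z\hat b-\nu\,\p_s\hat w,\qquad t^{-2}\p_zw_t\lto\p_z\hat w,
\]
where the derivatives are distributional in $\Pi$ for almost every $y\in\pO$. We also obtain that $\int_I\hat b\,\omega\,dz$ and $\int_I\hat w\,\omega\,dz$ vanish at $s=0$. Set
\[
Y^y=\big(-\hat b(y,\cdot)\cdot\nu(y),\ \hat w(y,\cdot)-\gamma p(z)\Delta u(y)\big).
\]
Since $\Delta u$ converges in the layer to its trace, \eqref{lsc} and \eqref{rankone} give, after discarding the tangential components,
\[
\liminf t^{-1}(S_t+P_t)(Z_t)\ge\int_\pO\cW(Y^y)\,dS(y).
\]
For almost every $y$, the field $Y^y$ and its strain are square integrable on each rectangle $(0,L)\times I$. Hence $Y^y\in H^1_{\rm loc}(\ov\Pi)^2$ (see e.g., \cite{CC}). Its trace at $s=0$ is $(0,-\gamma p)\Delta u(y)$, and therefore $\cW(Y^y)\ge c_{\rm cl}(\Delta u(y))^2$.

\smallskip\noindent\textbf{Step 4: the clamped plate, upper bound.} Let $Y$ be a smooth competitor as in Lemma \ref{lem:cell} and let $\tilde\nu$ be a smooth field. Set
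\[
Z_t'=\Big(-t\Phi\,Y_1\big(\tfrac dt,z\big)\tilde\nu,\ t^2\Phi\,Y_2\big(\tfrac dt,z\big)\Big),\qquad Z_t=Z_t^\Phi+Z_t'.
\]
Since $h_t=\Phi$ on $\pO$, the field $Z_t$ vanishes on $\pO\times I$, so it is admissible. Its deflection $\bar w$ is $O(t^2)$. Up to terms of order $t$ supported in the layer, the three strains of $Z_t'$ appearing in $Q_t$ are
\[
-\Phi\,\p_sY_1\,\tilde\nu\odot\nabla d,\qquad\Phi(\p_sY_2\nabla d-\p_zY_1\tilde\nu),\qquad\Phi(\p_zY_2-\gamma\p_sY_1\,\tilde\nu\cdot\nabla d).
\]
By Lemma \ref{lem:avg}, $t^{-1}Q_t(Z_t')$ converges as $t\to0^+$, and its limit tends to $\cW(Y)\|\Phi\|^2_\pO$ as $\tilde\nu\to\nu$ in $L^2(\pO)$. By \eqref{linsmall},
\[
J_t(Z_t)\le\big(Q_t(Z_t')^{1/2}+(S_t+P_t)(Z_t^\Phi)^{1/2}\big)^2+o(t).
\]
We let $t\to0^+$, then $\tilde\nu\to\nu$, then we let $\Phi$ approximate $\Delta u$ as in Step 1, and finally $\cW(Y)\to c_{\rm cl}$. This gives $\limsup t^{-1}\min J_t\le c_{\rm cl}\|\Delta u\|^2_\pO$ and concludes the proof.
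\end{proof}

\section{Comparison of the models and sharpness}\label{Sec:sharp}

We first prove that no geometry can cancel the edge effect.

\begin{proposition}\label{prop:nondeg}
Let $\Omega$ be a bounded Lipschitz domain.
\begin{enumerate}[(i)]
\item Every eigenfunction $u$ of the clamped KL plate satisfies $\|\Delta u\|_\pO>0$.
\item Infinitely many eigenvalues of the free KL plate have an eigenfunction $u$ with $\ft(u)>0$.
\end{enumerate}
\end{proposition}
\begin{proof}
(i) We use Rellich's identity. Let $D\Delta^2u=\la u$, $v=x\cdot\nabla u$, and
\[
F=D\big(v\nabla\Delta u-\Delta u\nabla v+\tfrac12(\Delta u)^2x\big)-\tfrac\la2u^2x.
\]
Then $\Div F=-D(2-\frac N2)(\Delta u)^2-\frac N2\la u^2$. Since $D\|\Delta u\|^2=\la\|u\|^2$, we get
\[
-2\la\|u\|^2=\lim_{t\to0^+}\int_\Omega(1-\theta_t)\Div F=\lim_{t\to0^+}\int_\Omega\nabla\theta_t\cdot F.
\]
If $\Delta u$ has zero trace, then $[\nabla^2u]_t\to0$ by Theorem \ref{thm:reg}. By \eqref{strip}, the norms of $u$, $\nabla u$, $\nabla^2u$ and $\nabla^3u$ in $L^2(\Omega_{2t}\setminus\Omega_t)$ are then $o(t^{5/2})$, $o(t^{3/2})$, $o(t^{1/2})$ and $o(t^{-1/2})$, respectively. So the last limit is zero, which is impossible as $\la>0$.

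(ii) Assume the contrary. The map $f\mapsto M\nu$ is bounded from $L^2(\Omega)$ to $L^2(\pO)^N$, and by \eqref{Mnn} it then has finite rank. For $h\in C_c^\infty(\Omega)$, the function $g=\Delta h$ is orthogonal to affine functions. Hence $\fa(\nabla u,\nabla v)=(g,v)$, $v\in H^2(\Omega)$, has a solution $u$ depending linearly on $h$, and $u=G_0(g+u)$. For all $h$ in a subspace of finite codimension we have $\int h=0$ and $M\nu=0$ on $\pO$. Fix such an $h$.

Let $v\in C^\infty(\ov\Omega)$. We insert the factor $1-\theta_t$ in $\int M:\nabla^2v$, integrate by parts twice using $\Div M=D\nabla\Delta u$, and let $t\to0^+$. Since $M$ and $\Delta u$ converge in the layer to their traces,
\[
(h,\Delta v)=\int_\Omega M:\nabla^2v=\int_\pO M\nu\cdot\nabla v+D(\Delta u,\Delta v)-D\int_\pO\Delta u\,\p_\nu v.
\]
Thus $\psi=D\Delta u-h$ satisfies $(\psi,\Delta v)=\int_\pO\psi\,\p_\nu v$. Let $\mathcal N$ be the fundamental solution of $\Delta$. Choosing $v=\mathcal N(\cdot-x)$ with $x\notin\ov\Omega$, we deduce from Theorem \ref{thm:known}(ii) that $\psi$ has a constant trace $c$. Then $(\psi-c,\Delta v)=0$ for all smooth $v$, so $\psi=c$ in $\Omega$. As $\int h=0$, it follows that $(g,u)=(h,\Delta u)=\|h\|^2/D$.

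Now let $v=\mathcal N*h/D$. By Plancherel's theorem, $\int_{\R^N}\A\nabla^2v:\nabla^2v=\|h\|^2/D=(g,v)$. Therefore
\[
\frac{\|h\|^2}D=(g,u)\ge2(g,v)-\fa(\nabla v,\nabla v)=\frac{\|h\|^2}D+\int_{\R^N\setminus\Omega}\A\nabla^2v:\nabla^2v.
\]
So $\nabla^2(\mathcal N*h)=0$ outside $\Omega$ for all $h$ in a subspace of finite codimension. However, radial bumps of mass one with distinct centres $x_i\in\Omega$ produce the Hessians $\nabla^2\mathcal N(\cdot-x_i)$ there, and these are linearly independent near infinity. This is a contradiction.
\end{proof}

\begin{theorem}\label{thm:compare}
Let $\Omega$ be a bounded Lipschitz domain in $\R^N$, let $\sigma\in(-\frac1{N-1},\frac12)$, and set
\[
k_*=\frac13\Big(\frac{\pi^5}{186\,\zeta(5)}\Big)^2=0.8391\ldots
\]
\begin{enumerate}[(i)]
\item Let the plate be free. Then $\la_j^{\rm el}(t)-\la_j$ has exact order $t$ for infinitely many $j$. If $k=k_*$, then $\|G_t^{\rm RM}-G_t^{\rm el}\|=o(t)$, and $\la_j^{\rm RM}(t)-\la_j^{\rm el}(t)=o(t)$ for every $j$. If $k\ne k_*$, then $\|G_t^{\rm RM}-G_t^{\rm el}\|$ has exact order $t$, and so has $\la_j^{\rm RM}(t)-\la_j^{\rm el}(t)$ for infinitely many $j$.
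\item Let the plate be clamped and $\sigma\ne0$. Then, for every $k>0$ and every $j$,
\[
\lim_{t\to0^+}\frac{\la_j^{\rm el}(t)-\la_j^{\rm RM}(t)}t=\lim_{t\to0^+}\frac{\la_j^{\rm el}(t)-\la_j}t>0.
\]
\end{enumerate}
\end{theorem}
\begin{proof}
In the free case both edge energies are negative multiples of $\ft$, by Theorems \ref{thm:RM} and \ref{thm:el}. They have the same coefficient exactly when $k=k_*$, and we conclude by Proposition \ref{prop:nondeg}(ii). In the clamped case the RM edge energy vanishes, while the elastic one is positive definite on every eigenspace by Lemma \ref{lem:cell} and Proposition \ref{prop:nondeg}(i).
\end{proof}

\begin{rem}
For the customary value $k=5/6$ we have $c(5/6)/c(k_*)\approx1.0035$. Hence, on every Lipschitz domain, this choice leaves less than $0.4\%$ of the first-order error of the free KL plate.
\end{rem}

We end by showing that Theorem \ref{thm:RM} does not extend to simply supported Lipschitz plates, and that its remainder is optimal among powers of $t$ for clamped plates. The singular functions that we use are classical, see e.g., \cite{BR}.

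\begin{theorem}\label{thm:corner}
Assume that, near a boundary point, the Lipschitz domain $\Omega$ coincides with $S\times\R^{N-2}$, where $S$ is a plane sector of opening $\Theta\in(\pi,2\pi)$. Then the RM plate satisfies
\[
\|G_t-G_0\|\ge ct^{2\alpha}\qquad\text{and}\qquad\|B_t\cE-\cE G_0\|\ge ct^{2\alpha}
\]
for some $c>0$. Here $\alpha=1-\pi/\Theta$ for hard or soft simply supported plates, and $\alpha\in(\frac12,\pi/\Theta)$ for hard or soft clamped plates.
\end{theorem}
\begin{proof}
We use polar coordinates $(r,\vartheta)$ in $S$. In the simply supported case let $0<\vartheta<\Theta$ and
\[
u_0=r^{1+\alpha}\sin((1-\alpha)\vartheta).
\]
In the clamped case let $|\vartheta|<\Theta/2$. The function $\sin\alpha\Theta+\alpha\sin\Theta$ is positive at $\alpha=\frac12$ and negative at $\alpha=\pi/\Theta$. Let $\alpha$ be a zero between these points, and set
\[
u_0=r^{1+\alpha}\Big(\cos\tfrac{(1-\alpha)\Theta}2\,\cos((1+\alpha)\vartheta)-\cos\tfrac{(1+\alpha)\Theta}2\,\cos((1-\alpha)\vartheta)\Big).
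\]
On the sides of $S$ we have $u_0=\Delta u_0=0$ in the first case and $u_0=\p_\nu u_0=0$ in the second. In both cases $\Delta u_0$ is harmonic, homogeneous of degree $\alpha-1$, and not identically zero. For the clamped plate the last fact holds because $(1+\alpha)\Theta/2\in(\frac\pi2,\frac{3\pi}2)$.

Let $u=u_0\,\chi(r)\,\psi(x_3,\dots,x_N)$, where $\chi$ and $\psi$ are cut-off functions with small support, equal to one near the origin. Then $u\in\cK$ and $\Delta^2u\in L^2(\Omega)$. We claim that $\fa(\nabla u,\nabla v)=D(\Delta^2u,v)$ for all $v\in\cK$. To see this, insert the factor $1-\theta(r/\delta)$ and integrate by parts. The faces give no contribution, by the boundary conditions. Since $v$ vanishes on the faces, Poincar\'e's inequality in $\vartheta$ bounds the remaining terms by
\[
\frac C\delta\int_{\{\delta<r<2\delta\}\cap\operatorname{supp}u}\big(|\nabla^2u||\nabla v|+|\nabla^3u||v|\big)\le C\delta^{\alpha-1}\|\nabla v\|_{\Omega\cap\{r<2\delta\}\cap\operatorname{supp}\psi}.
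\]
By the Sobolev embedding in two variables, the last norm is $O(\delta^{1-\alpha/2})$, and the claim follows. Thus $u=G_0f$ with $f=D\Delta^2u+u$.

Choose $\eta_0\in C_c^\infty(S)^2$ with $\int_S\nabla\Delta u_0\cdot\eta_0\ne0$, and a bump $\psi_0\ge0$ supported where $\psi=1$. Let $\eta_t=(\eta_0(x_1/t,x_2/t)\,\psi_0,0)$. Then $R_t(\eta_t,0)\le C$, and by homogeneity $\varrho(\eta_t,0)=D(\nabla\Delta u,\eta_t)$ is a non-zero multiple of $t^\alpha$. The identity in \eqref{compl} holds on any Lipschitz domain. Testing it with multiples of $(\eta_t,0)$ gives $((G_t-G_0)f,f)\ge ct^{2\alpha}$. The second bound follows from \eqref{compress}.
\end{proof}

\begin{rem}
Consider a planar Lipschitz domain with a sequence of re-entrant corners whose openings decrease to $\pi$, or its product with a cube. By Theorem \ref{thm:corner}, for the simply supported plate on this domain we have $t^{-\delta}\|B_t\cE-\cE G_0\|\to\infty$ for every $\delta>0$. Hence the qualitative convergence proved in \cite{BF} cannot be upgraded to any power rate for these boundary conditions. For clamped plates, $\alpha\to\frac12$ as $\Theta\to2\pi$, so there is no $\delta>0$ such that $\|G_t-G_0\|=O(t^{1+\delta})$ on all polygons.
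\end{rem}

\end{document}
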